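# All-order electroweak logarithms in the giant K-factors of vector-boson pair production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the electroweak (EW) logarithms that multiply the giant QCD $K$-factors in $W^+W^-$, $W^\pm Z$ and $ZZ$ production. For the transverse-momentum spectrum of the harder boson we obtain the two highest powers of $L=\ln(p_T^2/M_W^2)$ in the correction of relative order $\alpha_s\alpha^n$, for every $n$. The result is inclusive over photons and covers all quark- and gluon-initiated channels. It is built from jet functions that are given by quadratures and one linear integral equation. At leading logarithmic accuracy, the first-order EW correction to the giant $K$-factor is about 0.7 times that of hard diboson production, and the factorised estimate of the $\mathcal O(\alpha_s\alpha^2)$ term is about twice too large. We give a combination formula that retains NNLO QCD and NLO EW accuracy and reproduces both logarithmic towers.

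## 1 Introduction

The high-energy tails of diboson production test the gauge structure of the Standard Model and are backgrounds to many searches. Both QCD and EW corrections are large in these tails. Grazzini et al. [1] combined NNLO QCD with NLO EW corrections for all massive diboson processes. They found that the combination is ambiguous when only the harder boson $V_1$ is required to have a large transverse momentum $p_T$.

The cross section is then dominated by hard-$Vj$ configurations, in which $V_1$ recoils against a jet and the second boson $V_2$ is soft. These produce QCD corrections of order $\alpha_sL^2$, known as giant $K$-factors [2–4]. The EW correction computed for two hard bosons does not apply to them. In $ZZ$ production above 1 TeV, the additive and multiplicative combinations differ by a factor of two. Ref. [1] recommended their average and left a better treatment open.

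Later work has reduced this uncertainty at first order in $\alpha$. NLO EW corrections to diboson-plus-jet production [5] have been included, in approximate form, in merged samples [6,7]. Buonocore et al. [8] computed the $\mathcal O(\alpha_s\alpha)$ correction to on-shell $ZZ$ production, exactly apart from the double-virtual term. At $\mathcal O(\alpha_s\alpha^2)$ they use a factorised product, which they regard only as an uncertainty estimate when giant $K$-factors are present. Sudakov logarithms have been resummed for hard diboson production [9] and automated at two loops [10]. These methods assume comparable hard scales, and ref. [10] finds that the logarithmic hierarchy fails in $ZZ+$jet production when the second $Z$ is soft. The closest resummation of real emission is that of Bauer and Ferland [11], who treat Drell–Yan production with one additional boson at leading logarithmic accuracy.

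In this paper we determine the leading and next-to-leading logarithms of the $\mathcal O(\alpha_s)$ diboson cross section to all orders in $\alpha$. To our knowledge, neither tower was known at $\mathcal O(\alpha_s\alpha^n)$ with $n\ge2$. The derivation has to account for the scale hierarchy between the two bosons, flavour changes on all legs, $\gamma$–$Z$ interference, and any number of real photons.

Our method adapts the coherent branching formalism of QCD [12–14] and the known simplification of soft radiation from three charges [15]. The Sudakov factor of a soft EW boson goes back to refs. [16,11]. Matrix-valued EW evolution appears in refs. [17,18], and an angular-ordered EW shower in ref. [19].

Section 2 derives the resummed cross section and its combination with fixed-order predictions. Section 3 gives explicit results, and section 4 concludes. Checks against the literature are collected in appendix A.

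## 2 Vector-boson pair production at $\mathcal O(\alpha_s)$ and all orders in $\alpha$

### 2.1 Observable and ingredients

We consider $pp\to VV'+X$ with on-shell bosons, summed over polarisations. The state $X$ contains QCD partons and any number of photons, but no further $W$, $Z$, Higgs boson or top quark. An extra fermion pair from an EW boson of virtuality above $M\equiv M_W$ is excluded as triboson production. Lighter pairs are counted as photons. We use two massless quark generations and a unit CKM matrix. Photon-induced channels are added at fixed order, as in ref. [1].

For $p_T\gg M$ at fixed ratio of $p_T$ to the collider energy, the correction of relative order $\alpha_s\alpha^n$ has the form

$$
d\sigma^{(1,n)}=d\sigma_{\rm LO}\,\alpha_s\alpha^n\left[A_nL^{2n+2}+A'_nL^{2n+1}+\mathcal O(L^{2n})\right].\tag{2.1}
$$

As usual in the EW literature, we call the first two terms LL and NLL. Our aim is to find $A_n$ and $A_n'$ for all $n$.

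We write $a=g^2/8\pi^2$, $a'=g'^2/8\pi^2$ and $\epsilon=as_w^2$ for the couplings at the scale $M$. At the squared scale $M^2e^\ell$ they are

$$
a(\ell)=\frac{a}{1+b_2a\ell/2},\qquad a'(\ell)=\frac{a'}{1+b_1a'\ell/2},\qquad b_2=\frac{19}{6},\quad b_1=-\frac{41}{6}.\tag{2.2}
$$

The charges are $I^A=(\sqrt a\,T^{1,2,3},\sqrt{a'}\,Y)$, with $Q=T^3+Y$. The Casimir of particle $i$ is $c_i(\ell)=a(\ell)T_i(T_i+1)+a'(\ell)Y_i^2$.

We take three standard factorisation properties as input.

1. **Soft factorisation** [12,20,21]. A boson softer than all others is emitted by the current $\sum_iI_i^Ap_i^\mu/(p_i\cdot k)$, where all charges are outgoing and $\sum_iI_i^A=0$. The virtual correction to the amplitude is minus one half of the integrated square of this current, plus a phase. The coupling is evaluated at the transverse momentum of the boson. Iteration in decreasing energy generates the soft logarithms.

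2. **Collinear factorisation** [17,18]. A splitting at angle $\theta$ has probability $(d\theta^2/\theta^2)\,dx\,P(x)\,t^\dagger t$, where $t$ is the charge matrix of the vertex. For $q\to q(x)V$, $V\to VV$ and $V\to\phi\phi^*$, with $\phi$ the Higgs doublet, the kernels are
$$
P_q=\frac{1+x^2}{1-x},\qquad P_V=2\left[\frac{x}{1-x}+\frac{1-x}{x}+x(1-x)\right],\qquad P_\phi=x(1-x).\tag{2.3}
$$

3. **Symmetry restoration** [16,22,23]. Radiation with transverse momentum far above $M$ is described by the unbroken theory. The one-loop matching onto mass eigenstates at the scale $M$ contains at most one large logarithm.

### 2.2 Overview of hard subprocesses

Each real or virtual boson that is both soft and collinear gives $aL^2$. An NLL term contains exactly one factor with a logarithm fewer, which we call an *insertion*.

The $2\to2$ subprocesses of order $\alpha_s\alpha$ are the following.

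- The processes $qg\to Vq$ and $q\bar q\to Vg$, with $V$ any transverse EW gauge boson, contribute at LL. Longitudinal bosons are power suppressed at this vertex.
- The QCD–EW interference in quark–quark scattering contributes at NLL, because $V_1$ must come from a hard-collinear splitting of an outgoing quark.
- The process $Vg\to q\bar q$ needs one insertion to produce the incoming $V$ and another to produce $V_1$. It is beyond NLL.

Hard $2\to3$ subprocesses of order $\alpha_s\alpha^2$ give at most $L^{2n}$ in eq. (2.1). Subprocesses of order $\alpha^2$ can reach NLL only if the QCD correction supplies a logarithm. We show in section 2.5 that it does not.

### 2.3 Higher-order EW corrections

The veto on heavy bosons is not an SU(2) singlet, so the charge algebra does not reduce to Casimir factors as it does in QCD. We now show that angular ordering nevertheless holds at NLL, for matrices in flavour space.

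**Boson masses.** The soft current is conserved, so the sum over all polarisations of a soft boson of mass $m$ reduces to $-g^{\mu\nu}$. For a dipole $(ij)$,

$$
\frac{2p_i\cdot p_j}{(p_i\cdot k)(p_j\cdot k)}=\frac{4}{m_T^2},\qquad m_T^2=k_T^2+m^2 .
$$

The emission density per unit squared charge is therefore $2\,d\ell\,dy$, with $\ell=\ln(m_T^2/M^2)$. The rapidity interval has length $L_{ij}-\ell$, where $L_{ij}=\ln(|2p_i\cdot p_j|/M^2)$. The mass thus acts as a sharp cut:

$$
\ell>0\ \text{ for } W^\pm,\qquad \ell>\ell_Z\equiv\ln(M_Z^2/M^2)\ \text{ for } Z .\tag{2.4}
$$

The same cuts reproduce the one-loop virtual logarithms of ref. [22]. Photons with $\ell<0$ change no flavour, so their real and virtual contributions cancel. The only remainder is the initial-state collinear singularity, which defines parton densities $f_k^M$ with QED factorisation scale $M$.

**Strongly ordered angles.** Suppose the angle of a soft boson is far from every opening angle in the event. It then sees only two charges, that of the collimated branch nearest to it and that of everything else. For a branch of energy $E$, the emission density is the squared charge times $d\ell\,d\tau$, where

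$$
\tau=\ln(E^2\theta^2/M^2),\qquad \ell<\tau .
$$

Gauge invariance of a splitting $r\to bc$ gives $(I_b+I_c)\,t=t\,I_r$. The emission can therefore be moved in front of all splittings at smaller angles, whatever their energies. This holds for the amplitude, and hence for any measurement.

**Comparable angles.** One soft boson may lie at a wide angle, or at an angle comparable to an existing opening angle. This is an insertion, so all other emissions are strongly ordered. Such a boson sees three charges. At a wide angle they are the three charged legs of the hard process. Inside a jet they are two branches $b,c$ and the rest of the event.

Let $\psi_i=I_i^A|\mathcal M\rangle$, $i=1,2,3$, be the three emission amplitudes. The remaining evolution and the measurement define a Hermitian form $(\cdot,\cdot)$ on them. The collinear approximation fails only in a range of $\tau$ of order one, over which this form changes by $\mathcal O(aL)$. We may therefore hold the form fixed when computing the correction.

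Since $\psi_1+\psi_2+\psi_3=0$, we have

$$
-2\,{\rm Re}(\psi_1,\psi_2)=(\psi_1,\psi_1)+(\psi_2,\psi_2)-(\psi_3,\psi_3),
$$

and similarly for the other pairs. Integrating each dipole over rapidity gives

$$
-2\sum_{i<j}{\rm Re}(\psi_i,\psi_j)\,(L_{ij}-\ell)=\sum_i(\psi_i,\psi_i)\,(L_i-\ell),\qquad L_1=L_{12}+L_{13}-L_{23},\tag{2.5}
$$

with $L_2$ and $L_3$ defined cyclically. The virtual term obeys the same identity, because $-2I_1\cdot I_2=c_1+c_2-c_3$ on an invariant amplitude. All interference is thus absorbed by letting leg $i$ radiate independently up to $\tau=L_i$.

Inside a jet, eq. (2.5) gives $L_b=\ln(E_b^2\theta_{bc}^2/M^2)$, and likewise for $c$. The third term involves the charge $I_b+I_c$. It equals the radiation of the unsplit parent with the cone $\theta<\theta_{bc}$ removed. This is exact angular ordering.

**Phases.** A virtual phase is of order $i\pi aL$ and counts as an insertion. The Born amplitude of $Vj$ production is a real flavour tensor times a common kinematic factor. In the basis $(W^\pm,W^3,B)$, all charge matrices and measurement weights are real. A single phase therefore gives a purely imaginary term, which cancels against its conjugate. Two phases are beyond NLL.

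**Evolution equation.** The remaining insertions are a hard-collinear splitting, a running-coupling correction and the shift $\ell_Z$. All three act within one branch. Let $J_R(\tau)$ be the flavour matrix that gives the total weight of the final states produced by a parent in the multiplet $R$ at angles below $\tau$. Ordering the splittings in angle gives

$$
\partial_\tau J_R=\sum_{R',R''}\int dx\,P(x)\,\Theta(\ell)\Big\{t^\dagger\big[J_{R'}(\tau+2\ln x)\otimes J_{R''}(\tau+2\ln(1-x))\big]t-\tfrac12\{t^\dagger t,J_R(\tau)\}\Big\}.\tag{2.6}
$$

Here $\ell=\tau+2\ln[x(1-x)]$ is also the argument of the coupling in $t$, and $\Theta$ imposes the cuts (2.4). Each final state is counted once. Spin correlations of a single hard splitting vanish after the azimuthal average.

At $\tau=0$, quarks and photons have weight one and excluded particles have weight zero. A boson $W^+$, $W^-$ or $Z$, including its Goldstone component, has weight $u_+$, $u_-$ or $u_Z$ if it is $V_2$. It has weight $v_+$, $v_-$ or $v_Z$ if it is $V_1$. We keep terms at most linear in the $u$'s and in the $v$'s.

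The momentum fraction of $V_1$, and that of each incoming quark, is weighted with $x^{N-1}$, with a separate Mellin variable $N$ for each leg. Products of moments stand for convolutions with the hard spectrum or the parton density.

### 2.4 Jet functions

The functions in eq. (2.6) have logarithmic derivatives of order $a\tau$. We add and subtract the soft term $2/(1-x)$ of the kernel. In the soft term we change variable to $\ell$, and in the integrable remainder we set all arguments equal to $\tau$. This gives

$$
\int dx\,x^{N-1}P(x)\,\Theta\,\chi(\tau+2\ln x)\,\varphi(\tau+2\ln(1-x))=\chi(\tau)\,\langle\varphi\rangle_h(\tau)+\mathcal O(a\tau),
$$

$$
\langle\varphi\rangle_h(\tau)\equiv\int_0^\tau d\ell\,\varphi(\ell)+h\,\varphi(\tau).\tag{2.7}
$$

The error is two logarithms below the leading term. The required constants are

$$
h_{q,V}=\int_0^1dx\left[x^{N-1}P_{q,V}(x)-\frac2{1-x}\right],\qquad p_q=\int_0^1dx\,x^{N-1}P_q(1-x),
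$$

$$
p_V=\int_0^{1/2}dx\,x^{N-1}P_V(x),\qquad p_\phi=\int_{1/2}^1dx\,x^{N-1}P_\phi(x).\tag{2.8}
$$

For $N=1$ one has $h_q=-3/2$. Only terms linear in these constants are needed at NLL.

**Neutral bosons.** The total splitting rate of an SU(2) boson is $2\int_0^\tau a(\ell)\,d\ell-b_2a(\tau)/2$. That of the $B$ boson is $-b_1a'(\tau)/2$. The terms with $b_{2}$ and $b_1$ integrate to factors $a/a(\tau)$ and $a'/a'(\tau)$. These convert the coupling at the production vertex of the boson to its value at $M$, and we remove them from now on. The remaining amplitude factor is one for $B$, and for SU(2) bosons it is

$$
S(\tau)=\exp\left[-\int_0^\tau d\ell\,(\tau-\ell)\,a(\ell)\right].\tag{2.9}
$$

Any real splitting of a neutral boson produces two heavy particles or an excluded fermion pair. Projecting the unsplit boson onto $\gamma$ and $Z$ gives its effective couplings to a particle $i$:

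$$
e_i(\ell)=\sqrt\epsilon\,\big[T_i^3S(\ell)+Y_i\big],\qquad z_i(\ell)=\sqrt a\left[c_wT_i^3S(\ell)-\frac{s_w^2}{c_w}Y_i\right].\tag{2.10}
$$

**Soft $W$ bosons.** Let $w(\tau)$ be the weight for a $W$ branch to end as one $W$ plus photons. The only allowed real splitting is $W\to WW^3$, with the $W^3$ observed as a photon. Either daughter can be the soft one. Dividing the $x$ integral at $1/2$ gives the constant $-11/6$ for each half, so that

$$
\partial_\tau w=\left[-2\int_0^\tau a(\ell)\,d\ell+ac_w^2\ell_Z\right]w+\epsilon\left[w\,\langle S^2\rangle_{-11/6}+S^2\langle w\rangle_{-11/6}\right],\qquad w(0)=1.\tag{2.11}
$$

This is a linear Volterra equation with a continuous kernel, so its iteration converges for every $\tau$. The last term describes a $W$ that passes most of its energy to a photon. It contributes already at LL.

**Quarks.** Let $i$ label flavour and chirality. For a doublet, let $i'$ be the isospin partner and $\eta=2T_i^3$ the charge of the emitted $W$. By the results above, the weights for $i\to j$ plus a boson branch without $V_1$ are

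$$
G_{ii}=e_i^2+u_Zz_i^2,\qquad G_{ii'}=\frac a2\,u_\eta\,w .\tag{2.12}
$$

Let $F_{ik}$ be the weight for a quark that starts as $i$ and ends as $k$. Eq. (2.6) becomes

$$
\partial_\tau F_{ik}=\left[-\langle c_i\rangle_{-3/2}+(1-u_Z)\,z_i^2(0)\,\ell_Z\right]F_{ik}+\sum_j\langle G_{ij}\rangle_{h_q}F_{jk},\qquad F_{ik}(0)=\delta_{ik}.\tag{2.13}
$$

The term with $\ell_Z$ removes virtual and real $Z$ bosons from the interval $0<\ell<\ell_Z$. To first order in $u$ the solution is

$$
F_{ii}=\Delta_i\,(1+u_Z\Phi_i),\qquad F_{ii'}=\frac a2\,u_\eta\,\Delta_i(\tau)\int_0^\tau d\tau'\,\frac{\Delta_{i'}(\tau')}{\Delta_i(\tau')}\,\langle w\rangle_{h_q}(\tau'),\tag{2.14}
$$

where

$$
\ln\Delta_i=\int_0^\tau d\tau'\left[\langle e_i^2\rangle_{h_q}-\langle c_i\rangle_{-3/2}+z_i^2(0)\ell_Z\right],\qquad \Phi_i=\int_0^\tau d\tau'\left[\langle z_i^2\rangle_{h_q}-z_i^2(0)\ell_Z\right].\tag{2.15}
$$

An outgoing quark is described by $F_i=\sum_kF_{ik}$ at $N=1$. An incoming quark carries the charges of an outgoing antiquark, and is described by

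$$
B_i=\sum_kF_{\bar\imath\bar k}\otimes f_k^M,\qquad f_k^M=\left[1-\epsilon Q_k^2\left(h_q+\tfrac32\right)\ln\frac{\mu_F^2}{M^2}\right]\otimes f_k(\mu_F).\tag{2.16}
$$

The second relation is the QED evolution of the unpolarised density from $\mu_F$ down to $M$.

**The leading boson.** A hard $W$ that stays hard and emits only photons has the weight

$$
\Delta_W=S^2\exp\int_0^\tau d\tau'\left[\epsilon\,\langle S^2\rangle_{h_V}+ac_w^2\ell_Z\right].\tag{2.17}
$$

The rate at which a $W^\eta$ turns into $V_1$ and $V_2$ is

$$
\begin{aligned}
R_\eta={}&ac_w^2\left[v_\eta u_Z\,\Delta_W\big(\langle S^2\rangle_{h_V}-\ell_Z\big)+v_Zu_\eta\,S^2\langle w\rangle_{h_V}\right]\\
&+(v_\eta u_Z+v_Zu_\eta)\left[\frac a4\,p_\phi\,\Delta_{\phi^+}\Delta_{\phi^0}-ac_w^2\,p_V\,\Delta_WS^2\right].
\end{aligned}\tag{2.18}
$$

The first line is $W\to WZ$, with either daughter labelled $V_1$. The $p_V$ term removes the configurations in which both bosons are hard and the labelled one is the softer.

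The $p_\phi$ term is $W\to W_LZ_L$. Its factor $a/4$ is the squared charge $a/2$ times the probability $1/2$ that $\phi^0$ is observed as $Z_L$. The functions $\Delta_\phi$ are the LL part of eq. (2.15) with the Goldstone charges.

Let $D_{ij}$ be the weight for $i\to j$ plus a boson branch that contains $V_1$. Propagating each splitting from $\tau'$ to $\tau$ gives

$$
D_{ii'}(\tau)=\frac a2\,\Delta_W(\tau)\left[v_\eta+\int_0^\tau d\tau'\,\frac{R_\eta(\tau')}{\Delta_W(\tau')}\right],\tag{2.19}
$$

$$
\begin{aligned}
D_{ii}(\tau)=v_Zz_i^2(\tau)+(v_+u_-+v_-u_+)\int_0^\tau d\tau'\Big\{&(aT_i^3\rho)^2\,\Delta_W\big[\langle w\rangle_{h_V}-p_V\Delta_W\big]\\
&+\frac{p_\phi}4\,(aT_i^3\rho+a'Y_i)^2\,\Delta_{\phi^+}^2\Big\}.
\end{aligned}\tag{2.20}
$$

Here $\rho=S(\tau)/S(\tau')$ propagates the $W^3$ amplitude, and the other functions in the braces are evaluated at $\tau'$. The two terms in the braces are $W^3\to W_T^+W_T^-$ and $W^3/B\to W_L^+W_L^-$.

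**Fragmentation.** Finally, $V_1$ can be emitted by an outgoing quark. This uses up the insertion, so all other factors are needed only at LL. Adding the source $p_q\sum_kD_{jk}F_k$ to eq. (2.13) gives

$$
\mathcal T_i(\tau)=p_q\int_0^\tau d\tau'\sum_{j,k}U_{ij}(\tau,\tau')\,D_{jk}(\tau')\,F_k(\tau'),\qquad U(\tau,\tau')=F(\tau)F(\tau')^{-1}.\tag{2.21}
$$

This boson is the leading one only if the recoiling branch contains no hard massive boson. Removing those states from eq. (2.12) leaves

$$
\hat G_{ii}=e_i^2,\qquad \hat G_{ii'}=\frac a2\,u_\eta\,(w-\Delta_W).\tag{2.22}
$$

### 2.5 QCD logarithms

Consider an $\mathcal O(\alpha_s)$ correction to a hard subprocess of order $\alpha^2$. Soft gluons change neither EW charges nor the measurement, so their real and virtual contributions cancel. A collinear QCD logarithm is an insertion. The subprocess must then be $q\bar q$ annihilation into two EW bosons, and the EW radiation is needed only at LL.

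Let the QCD splitting occur on an incoming leg at the angle $\tau_0$. The radiation at larger angles sees the total charge of the leg and gives $U(L,\tau_0)$.

- For $q\to qg$, the radiation at smaller angles comes from the incoming quark and gives $F(\tau_0)$.
- For $g\to q\bar q$, it comes from the outgoing antiquark. That antiquark has the same outgoing charges as the incoming quark, so it also gives $F(\tau_0)$.

The QCD kernels are the same for all flavours and chiralities, and $U(L,\tau_0)F(\tau_0)=F(L)$ does not depend on $\tau_0$. The integral over $\tau_0$ is thus the ordinary DGLAP logarithm times the LL cross section. After mass factorisation it leaves $\ln(p_T^2/\mu_F^2)$. For $\mu_F\sim p_T$, these subprocesses contribute to neither $A_n$ nor $A_n'$.

### 2.6 Resummed giant K-factors

Let $\hat t=(p_q-p_V)^2$, where $p_q$ is the incoming quark momentum. Per chirality and per unit squared charge, the spin-averaged Born cross sections $d\hat\sigma/d\hat t$ are

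$$
H_{qg}=\frac{\pi^2\alpha_s}{3\hat s^2}\,\frac{\hat s^2+\hat t^2}{-\hat s\hat t},\qquad H_{q\bar q}=\frac{8\pi^2\alpha_s}{9\hat s^2}\,\frac{\hat t^2+\hat u^2}{\hat t\hat u}.\tag{2.23}
$$

Eq. (2.5) fixes the scales of the incoming quark (1), the other quark (2) and the boson:

| channel | $M^2e^{L_1}$ | $M^2e^{L_2}$ | $M^2e^{L_V}$ |
|---|---|---|---|
| $qg\to Vq$ | $\hat t\hat u/\hat s$ | $\hat s\hat u/\hat t$ | $\hat s\hat t/\hat u$ |
| $q\bar q\to Vg$ | $\hat s\hat t/\hat u$ | $\hat s\hat u/\hat t$ | $\hat t\hat u/\hat s$ |

Collecting the subprocesses of section 2.2, we obtain our main result:

$$
\boxed{\begin{aligned}
d\sigma^{\rm res}=\int d\xi_1\,d\xi_2\,d\hat t\,\Big\{&\sum_{i,j}H_{qg}\,f_g\,B_i(L_1)\left[D_{ij}(L_V)F_j(L_2)+\hat G_{ij}(L_V)\,\mathcal T_j(L_2)\right]\\
+&\sum_{i,j}H_{q\bar q}\,B_i(L_1)\,B_{\bar\jmath}(L_2)\,D_{ij}(L_V)\\
+&\sum_{i,j,k,l}H^{\rm int}_{ij\to kl}\,B_i(L)B_j(L)\left[\mathcal T_k(L)F_l(L)+F_k(L)\mathcal T_l(L)\right]\Big\}.
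\end{aligned}}\tag{2.24}
$$

Here $\xi_{1,2}$ are the momentum fractions entering the hard process. Antiquark channels and both beam assignments are included in the sums. The function $H^{\rm int}$ is the tree-level QCD–EW interference in quark–quark scattering [24], for definite flavours and chiralities. Only its flavour-diagonal elements are needed, because electric charge conservation makes the quark jet functions diagonal between amplitude and conjugate.

The $ZZ$ cross section is the coefficient of $v_Zu_Z$. For $W^\pm Z$ one adds the coefficients of $v_\pm u_Z$ and $v_Zu_\pm$. For $W^+W^-$ one adds those of $v_+u_-$ and $v_-u_+$. Expanding eq. (2.24) in $\alpha$ gives $A_n$ and $A_n'$ for every $n\ge0$.

### 2.7 Combination of QCD and EW corrections

Let $d\sigma_0^{\rm res}$ be the lowest-order term of eq. (2.24), and define $K=d\sigma^{\rm res}/d\sigma^{\rm res}_0$. In the notation of ref. [1], $\delta_{\rm QCD}$ is the relative QCD correction through NNLO, without the loop-induced $gg$ channel. The quantity $\delta^{q\bar q}_{\rm EW}$ is the relative NLO EW correction in the $q\bar q$ channel. We propose

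$$
d\sigma=d\sigma_{\rm NNLO\,QCD+EW}+d\sigma_{\rm LO}\left[\kappa\,\delta_{\rm EW}^{q\bar q}+(\delta_{\rm QCD}-\kappa)(K-1)\right],\tag{2.25}
$$

where $\kappa=\mathcal O(\alpha_s)$ contains no large logarithm. A natural choice is a constant equal to the QCD correction for two hard bosons.

The added term is of order $\alpha_s\alpha$, so the NNLO QCD and NLO EW terms are unchanged. At first order in $\alpha_s$, the quark- and gluon-initiated part of eq. (2.25) is

$$
d\sigma^{(1,0)}K+\kappa\,d\sigma_{\rm LO}\left(1+\delta_{\rm EW}^{q\bar q}-K\right).
$$

The case $n=0$ of eq. (2.24) states that $d\sigma^{(1,0)}=d\sigma_0^{\rm res}[1+\mathcal O(L^{-2})]$. The first term therefore equals $d\sigma^{\rm res}$ at NLL. The second is at most of order $\alpha_s\alpha^nL^{2n}$. Eq. (2.25) thus reproduces both towers for any such $\kappa$.

Where the full $\mathcal O(\alpha_s\alpha)$ term is available [8], it can replace the corresponding term of eq. (2.25). The mixed terms of order $\alpha_s^2$ in eq. (2.25) are a factorised approximation, and we claim no logarithmic accuracy for them.

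## 3 Phenomenological results

### 3.1 Setup

The input parameters of ref. [1] give $a=5.40\times10^{-3}$, $s_w^2=0.2229$ and $\ell_Z=0.252$. All numbers below are direct evaluations of the formulae for single partonic channels. We define

$$
y=aL^2,\qquad C_i=\frac{c_i(0)}a,\qquad \bar C_i=C_i-s_w^2Q_i^2,\qquad r_i=\frac{c_w^2T_i^3}{T_i^3-s_w^2Q_i}.
$$

For $u_L$ one has $(\bar C,r)=(0.659,1.106)$, and for $d_L$ one has $(0.733,0.913)$. We also need

$$
E(y)=\int_0^1d\zeta\,2(1-\zeta)\,e^{-y\zeta^2}=\sqrt{\frac\pi y}\,{\rm erf}\sqrt y-\frac{1-e^{-y}}y=1-\frac y6+\frac{y^2}{30}-\dots\tag{3.1}
$$

### 3.2 Leading logarithms

In the limit $s_w\to0$ the photon decouples and $w=\Delta_W=S^2$. All three processes then have the same LL factor,

$$
K=e^{-7y/4}E(y)=1-\frac{23}{12}\,y+\frac{297}{160}\,y^2-\dots\tag{3.2}
$$

The corresponding factor for two hard transverse bosons is

$$
e^{-11y/4}=1-\frac{11}{4}\,y+\frac{121}{32}\,y^2-\dots
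$$

The first-order coefficients are in the ratio $23/33\simeq0.70$, whereas the average used in ref. [1] assigns $1/2$. At second order, the factorised approximation is too large by a factor 2.04.

The first-order coefficient is also simple for physical $s_w$. At lowest order, $V_2$ is distributed uniformly over $0<\ell<\tau<L$. The mean of $\tau^2$ is therefore $L^2/2$, and the mean of $\ell^2$ is $L^2/6$. Expanding the jet functions gives $K=1-ky+\dots$, where each emission topology contributes

$$
k=\frac12\left[\sum_{\rm spectators}\bar C+\frac{\bar C_{\rm before}+\bar C_{\rm after}}2+\frac{\bar C_{\rm soft}}6\right].\tag{3.3}
$$

The middle term refers to the emitting leg on either side of the emission. For bosons, the values of $\bar C$ are:

- $2-s_w^2$ for a hard $W$, and $2c_w^2$ for a soft $W$;
- $2r_i$ for a $Z$ attached to quark $i$;
- $2$ for a neutral boson attached to a $W$ line.

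For $WW$ production there are four topologies of equal weight. Two have the soft $W$ emitted by a quark, and two come from $W^3\to W^+W^-$. For $WZ$ production there are six, with weights $z_u^2(0)$, $z_d^2(0)$ and $ac_w^2$, each occurring once with a hard $Z$ and once with a hard $W$. The weighted averages for left-handed quarks are:

| | $WW$, $u$ | $WW$, $d$ | $WZ$ | $ZZ$, $u$ | $ZZ$, $d$ |
|---|---|---|---|---|---|
| $k$, hard $Vj$ | 1.71 | 1.77 | 1.77 | 1.95 | 1.80 |
| $k$, two hard transverse bosons | 2.44 | 2.51 | angle dependent | 2.87 | 2.56 |

For $ZZ$ production the full LL series is elementary up to error functions. With $\mathcal E(p,q)=p^2E(y)+2pq\,E(y/2)+q^2$, eqs. (2.10) and (2.15) give

$$
K_{ZZ}=\exp\Big\{-y\big[C_i-s_w^2\,\mathcal E(T_i^3,Y_i)\big]\Big\}\,\big(1-r_i+r_ie^{-y/2}\big)^2\,\mathcal E(r_i,1-r_i).\tag{3.4}
$$

The three factors come from the quarks, the hard $Z$ and the soft $Z$. Expanding,

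$$
\ln K_{ZZ}=-\left(\bar C_i+\frac76r_i\right)y+\left(\frac4{15}r_i-\frac{89}{360}r_i^2-\frac{s_w^2}6T_i^3Q_i\right)y^2+\mathcal O(y^3).\tag{3.5}
$$

The term with $T_i^3Q_i$ is a leading logarithm from real photons. Their $W^3$ component is itself Sudakov suppressed, so they do not fully cancel the QED part of the virtual correction.

### 3.3 Next-to-leading logarithms in ZZ production

For $qg\to ZZq$, the integrand of eq. (2.24) reduces to

$$
H_{qg}\,f_g\sum_if_i^M\,\Delta_i(L_1)\Delta_i(L_2)\left\{z_i^2(L_V)\big[\Phi_i(L_1)+\Phi_i(L_2)\big]+2p_q\,e_i^2(L)\,\Phi_i(L)\int_0^Ld\tau\,z_i^2(\tau)\right\}.\tag{3.6}
$$

At TeV energies $|h_q|$ is comparable to $L$, and the form (2.15) of $\Phi_i$ can become negative. We therefore replace $\langle\varphi\rangle_h$ by $\int_0^{\max(\tau+h,0)}\varphi\,d\ell$ and impose the $Z$ threshold directly, so that

$$
\Phi_i(\tau)=\int_{\ell_Z}^{\tau+h_q}d\ell\,(\tau+h_q-\ell)\,z_i^2(\ell).\tag{3.7}
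$$

This form is positive and differs from eq. (2.15) only beyond NLL.

As an illustration we take a left-handed up quark, $\hat t=\hat u$, $\mu_F=p_T$ and a density $f_u\propto\xi^{-3}$. The latter gives $h_q=-43/12$ on the incoming leg. We omit the last term of eq. (3.6), which changes $K$ by less than $10^{-3}$ for a spectrum falling as $p_T^{-7}$.

| $p_T$ | quark factor, including eq. (2.16) | hard $Z$ | soft $Z$ | $K$ | $K$ to first order in $\alpha$ |
|---|---|---|---|---|---|
| 1 TeV | 0.942 | 0.784 | 0.976 | 0.72 | 0.67 |
| 2 TeV | 0.899 | 0.698 | 0.964 | 0.60 | 0.49 |
| 5 TeV | 0.828 | 0.578 | 0.945 | 0.45 | 0.19 |

In this channel, the terms beyond $\mathcal O(\alpha_s\alpha)$ raise the hard-$Vj$ contribution by about 8% at 1 TeV and 24% at 2 TeV. At 5 TeV they more than double it.

At 1 TeV, $K$ happens to lie close to the averaged factor $1+\delta_{\rm EW}/2\simeq0.72$ of ref. [1]. The first-order correction is larger in magnitude than $\delta_{\rm EW}/2$, and the higher orders compensate. This comparison is only indicative, since ref. [1] sums over flavours and angles and applies lepton cuts.

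## 4 Summary and conclusions

We have derived the LL and NLL terms of the $\mathcal O(\alpha_s\alpha^n)$ corrections to the leading-boson spectrum in $W^+W^-$, $W^\pm Z$ and $ZZ$ production, for all $n$. The hard-$Vj$ subprocess has only three EW-charged legs. All soft interference can therefore be absorbed into three scales, even though the measurement breaks SU(2). The cross section reduces to the jet functions of section 2.4, assembled in eq. (2.24).

Eq. (2.25) adds this information to NNLO QCD and NLO EW predictions. It replaces the averaging prescription of ref. [1] by a formula with controlled logarithmic accuracy. It also supplies the logarithms at $\mathcal O(\alpha_s\alpha^2)$ and beyond, which lie outside the calculation of ref. [8].

The result applies to on-shell bosons without acceptance cuts on $V_2$. Such cuts would remove part of the initial-state radiation. NNLL terms are not included and may be sizeable at LHC energies, so an exact $\mathcal O(\alpha_s\alpha)$ term should be used where it exists. We have not performed the convolution with realistic parton densities. That step, and the resummation of the photon-induced channels, are left to future work.

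## A Checks

**Two-loop $Z+$jet production.** Dropping all real emission and setting $\ell_Z=0$, our factor for $q\bar q\to Zg$ is $z_i^2(L_V)\Delta_i(L_1)\Delta_i(L_2)$. Define

$$
I=\frac{c_w}{s_w}T^3-\frac{s_w}{c_w}Y,\qquad C=\frac{T(T+1)}{s_w^2}+\frac{Y^2}{c_w^2},\qquad \lambda=\frac{c_wT^3}{s_w^3},\qquad X=L_s^2-3L_s,
$$

with $L_s=\ln(\hat s/M^2)$, and similarly $L_t$ and $L_u$. At NLL we have $L_1^2+L_2^2=2L_s^2$ and $L_V^m=L_t^m+L_u^m-L_s^m$. Apart from an overall factor $\alpha/2\pi$, the expansion in $\alpha/2\pi$ starts with $I^2$ and continues with

$$
A^{(1)}=-I\,(ICX+\lambda L_V^2),
$$

$$
\begin{aligned}
A^{(2)}={}&\tfrac12I^2C^2X^2+IC\lambda XL_V^2+\tfrac14\left(\lambda^2+\frac{I\lambda}{s_w^2}\right)L_V^4\\
&+\frac I6\left[I\left(\frac{b_1Y^2}{c_w^4}+\frac{b_2T(T+1)}{s_w^4}\right)+\frac{b_2\lambda}{s_w^2}\right]L_s^3 .
\end{aligned}
$$

Using $I\lambda/s_w^2=\lambda^2-T^3Y/s_w^4$, these agree at NLL with eqs. (10) and (11) of ref. [25], whose hypercharge is twice ours. This tests the scales $L_i$, the $\gamma$–$Z$ mixing, the collinear terms and the running couplings.

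**Single real emission.** The function $L^2E(y)/2$ equals the integral $I_1$ in eq. (4.24) of ref. [11]. Our LL result for $s_w\to0$ therefore has the same soft-boson factor as theirs.

**Unitarity.** For a quark doublet, $e_i^2(0)+z_i^2(0)+a/2=c_i(0)$. Setting all $u$'s and $N$ equal to one, the first-order real and virtual logarithms in $F_i$ cancel, including those proportional to $\ell_Z$.
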